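# Congruence Testing with Outliers in Any Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every fixed dimension, the number of points that must be removed from two sets of total size $n$ to make them congruent can be approximated within a constant factor in $O(n\log^8 n)$ time. Under Gap-ETH, there is no near-linear approximation scheme in large dimensions.

## 1 Problem Statement

**Problem Statement.** The input consists of two finite sets $A,B\subset\mathbb R^d$ with $n=|A|+|B|$. The *cost* of an isometry $g$ is the number $|gA\,\triangle\,B|$ of points that it leaves unmatched, and its *overlap* is $|gA\cap B|$. We write $\mathrm{OPT}$ for the smallest cost. The largest overlap, $\mathrm{LCP}=(n-\mathrm{OPT})/2$, is the size of a *largest common point set*.

Classical congruence testing asks whether $\mathrm{OPT}=0$. We allow outliers, which may be chosen by an adversary.

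**Results.** The dimension $d$ is fixed, and all constants may depend on it.

- An isometry of cost $O(\mathrm{OPT})$ can be found in $O(n\log^8n)$ time (Theorem 6). This is the main result.
- If $\mathrm{LCP}\ge\alpha n$, an isometry of overlap $\Omega(\mathrm{LCP})$ can be found in $\alpha^{-O(1)}n\log^2n$ time. For $d\le4$, overlap $\mathrm{LCP}-\varepsilon n$ can be reached in $\varepsilon^{-O(1)}n\log^2n$ time (Theorem 11).
- Under Gap-ETH, an approximation scheme for either objective needs $n^{\Omega(d)}$ time (Theorem 12).

We make no assumption of general position or bounded spread.

## 2 The Computational Model

Like Kim and Rote [KR], we work with exact real numbers. We use a Real-RAM with arithmetic, comparisons, square roots, and uniform random numbers from $[0,1)$. Two points match only if they coincide. The algorithms succeed with probability at least $2/3$. Since the cost of an isometry can be evaluated by sorting, repetition makes the error probability as small as desired.

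## 3 Overview

Section 4 reviews earlier work. Sections 5–7 provide tools about nearest neighbors, frames, and groups of isometries. The main algorithm is outlined in Section 8, and its four modules follow in Sections 9–12. Section 13 treats largest common point sets, and Section 14 contains the lower bound.

## 4 Previous Algorithms

### 4.1 Congruence without Outliers

Time $O(n\log n)$ was achieved in the plane by Manacher [Man], and in 3-space by Atkinson [Atk] and by Alt, Mehlhorn, Wagener, and Welzl [AMWW]. Akutsu [Aku] and Brass and Knauer [BK] treated higher dimensions.

**Kim and Rote (2016) [KR].** Their algorithm takes $O(n\log n)$ time in 4-space. For general $d$, it leads to $O(n^{\lceil(d-1)/3\rceil}\log n)$ time, and to an exponent of about $d/4$ with randomization. It computes closest pairs of planes as well as of points, and bounds their number by kissing numbers. We adopt this idea for subspaces of all dimensions.

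These algorithms depend on the centroid and, in several cases, on the minimum distance and on pruning to a rare class of points. One outlier can change each of these.

### 4.2 Congruence with Outliers

Akutsu, Tamaki, and Tokuyama [ATT] analyzed exact algorithms for $\mathrm{LCP}$. For an overlap of linear size, Irani and Raghavan [IR] used random sampling, and Choi and Goyal [CG] obtained deterministic time about $n^{11/3}$ in 3-space. The common approach is to take a simplex from $A$ and try its congruent copies in $B$. There can be $\Omega(n^{\lfloor d/2\rfloor})$ copies; see [AS].

**Cabello, Giannopoulos, and Knauer (2006) [CGK].** Deciding whether $A$ is congruent to a subset of $B$ is W[1]-hard in the dimension. Hence so is the exact computation of $\mathrm{OPT}$.

We also borrow the doubling cubes of Babai and Szemerédi [BS], and Schreier generators and sifting from permutation group algorithms [Sim, FHL].

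## 5 Nearest Neighbors among Weighted Points

A *nearest neighbor* of $x$ in a finite set $X$ is any point of $X\setminus\{x\}$ at minimum distance from $x$. There may be many. However, two points of $X$ with a common nearest neighbor $y$ subtend an angle of at least $60^\circ$ at $y$. Thus *each point is a nearest neighbor of at most $\tau$ points*, where $\tau$ is the kissing number. We take $\tau$ for dimension $d^2$, which covers all our uses. Vaidya's algorithm [Vai] lists all nearest neighbors of all points, including ties, in $O(|X|\log|X|)$ time.

For a real function with finite support, $\|\cdot\|$ denotes the $\ell_1$-norm. Let $w\ge0$ be such a function on a Euclidean space. The points of its support are called *sites*.

Fix an *offset* $u\in[1,2)$ and a *range* $\lambda\in(0,\infty]$. A site $x$ has *class* $i\in\mathbb Z$ if $u2^i\le w(x)<u2^{i+1}$. Let $X_i=\{x:w(x)\ge u2^i\}$. The *partners* of a site $x$ of class $i$ are its nearest neighbors in $X_i$, provided that their distance from $x$ is less than $\lambda$. We denote the set of partners by $P(x)$.

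**Lemma 1.**

1. Any two sites without partners have distance at least $\lambda$.
2. $\sum_x w(x)|P(x)|\le4\tau\|w\|$.

Let $w'$ be a second weight function, and use the same uniformly random offset for both. Give each common site the weight $\min(w(x),w'(x))$.

3. The common sites whose classes differ have expected total weight at most $2\|w-w'\|$.
4. The common sites whose partner sets differ have expected total weight at most $(2+4\tau)\|w-w'\|$.

*Proof.* 1. If $x$ has class $i$ and $w(y)\ge w(x)$, then $y\in X_i$. If moreover $0<|x-y|<\lambda$, then $x$ has a partner.

2. The sum is at most $\sum_i u2^{i+1}\tau|X_i|\le4\tau\|w\|$.

3. The threshold $u2^i$ is uniform in $[2^i,2^{i+1})$, and these intervals partition the positive reals. Therefore
$$\mathbb E\sum_i2^i\,|X_i\triangle X_i'|=\|w-w'\|.\tag{1}$$
If the two classes of $x$ differ and $i$ is the smaller one, then $x\in X_{i+1}\triangle X'_{i+1}$, and its weight is below $2\cdot2^{i+1}$. Now apply (1). This part uses no geometry.

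4. Suppose that $x$ has class $i$ for both functions, but different partners. Then one of the sets $X_i,X_i'$ contains a nearest neighbor $y$ of $x$ that the other set lacks. Charge the weight of $x$, which is below $4\cdot2^i$, to $(y,i)$. Each such pair is charged at most $\tau$ times. Apply (1) and add part 3. ∎

## 6 Frames and Patterns

A *$j$-frame* is an affinely independent tuple $F=(p_0,\dots,p_j)$ of points of $\mathbb R^d$. Its *root* is $p_0$, its *flat* is its affine hull, and its *direction* is the linear space parallel to that flat. A *pattern* $\varphi$ assigns positive weights to finitely many frames, and zero to all others. Isometries act on patterns by moving the frames. A pattern is *on* the flat $V$ if all its frames have flat $V$.

**Lemma 2.** Let $\varphi\neq0$ be a pattern on $V$, and let $\psi$ be a pattern on $W$ with at most $N$ frames. At most $2N$ isometries $h\colon V\to W$ satisfy $\|h\varphi-\psi\|\le\|\varphi\|/2$.

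*Proof.* Each such $h$ maps frames of total weight at least $\|\varphi\|/2$ to frames of $\psi$. The image of a single frame determines $h$, so each frame of $\varphi$ is counted for at most $N$ isometries. ∎

We use two rules for extending $j$-frames. Each rule assigns a site to every frame, and a site gets the total weight of its frames. A frame can be extended by any other site within range of its own.

**The Parallel Rule.** Each direction $Z$ is treated separately. The site of $F$ is its flat, regarded as a point of $Z^\perp$. The range is $\infty$. To extend $F$ by a parallel flat, append the orthogonal projection of $p_0$ to that flat.

**The Direction Rule.** The site of $F$ is its direction $Z$, represented by the projection matrix $\Pi_Z\in\mathbb R^{d\times d}$ with the Frobenius norm. The range is $1$. To extend $F$ by $Z'$, append $p_0+\Pi_{Z'}(p_l-p_0)$, where $l$ is the first index for which this point is outside the flat of $F$.

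Such an index exists. Since $\Pi_Z-\Pi_{Z'}$ has norm less than $1$, the map $\Pi_{Z'}$ is injective on $Z$. Hence it maps $Z$ onto $Z'\ne Z$.

Both rules keep the root and commute with isometries.

**Lemma 3.** Take a pattern of $j$-frames, and remove the frames whose site has a partner under the parallel rule. Do the same with the remaining pattern and the direction rule. The frames that are left have at most $q_1$ different flats, for a constant $q_1$.

*Proof.* By Lemma 1.1, one flat per direction survives the first step, and the directions that survive the second step are at least $1$ apart. The projection matrices form a bounded set. ∎

We put $q_0=dq_1+1$.

## 7 Clustering and Growth

**Lemma 4.** Let $X\subset\mathbb R^D$ be finite and let $K\ge2D$ be an integer. In $O(|X|\log|X|)$ time we can find a *radius* $\rho\ge0$ and a partition of $X$ into at most $K^{3D}$ cells of diameter at most $\rho$, such that either $\rho=0$, or $X$ contains $K$ points at pairwise distance at least $K\rho$.

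*Proof.* In each coordinate, select $K^3$ of the occurring values, or all values if there are fewer. As in Gonzalez [Gon], always take the value farthest from those selected before. On a line, this needs only sorting, binary search, and a priority queue.

Let $\rho_0$ be the largest distance, over all coordinates, from a value to the nearest selected value, and put $\rho=K\rho_0$. Group the points by their tuples of nearest selected values. Each cell has diameter at most $2\sqrt D\rho_0\le\rho$. If $\rho_0>0$, some coordinate has $K^3$ selected values that are at least $\rho_0$ apart. Take every $K^2$-th of them in sorted order. ∎

Let a group $\Gamma$ act on $\mathbb R^D$ by isometries, and let $x\in\mathbb R^D$. The distance by which an element moves $x$ is subadditive under products and unchanged under inversion.

To *cluster a set $T\subset\Gamma$ at $x$*, we apply Lemma 4 to $Tx$ and choose one *representative* from $T$ for each cell. If $\gamma$ has representative $\bar\gamma$, its *residue* is $\bar\gamma^{-1}\gamma$. Every residue moves $x$ by at most $\rho$.

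**Lemma 5.** Let $T_1,\dots,T_J\subset\Gamma$ have $K$ elements each, and let $\rho_1,\dots,\rho_J>0$. Suppose, for all $i$, that the elements of $T_i$ map $x$ to points at least $K\rho_i$ apart, and that every element of $T_{i+1}\cdots T_J$ moves $x$ by less than $K\rho_i/2$. Then $|T_1\cdots T_J|=K^J$.

*Proof.* Suppose that two different sequences of factors have the same product. Cancel their common prefix. We get $\gamma\eta=\gamma'\eta'$ with distinct $\gamma,\gamma'\in T_i$ and $\eta,\eta'\in T_{i+1}\cdots T_J$. Then $|\gamma x-\gamma'x|\le|\eta x-x|+|\eta'x-x|<K\rho_i$, a contradiction. ∎

## 8 Overview of the New Algorithm

Algorithm F replaces every input point by frames of total weight $1$ that are rooted at this point. Only a constant number of flats occur, and an outlier changes only a constant amount of weight in expectation.

By Lemma 2, each flat with enough weight admits only a near-linear number of good isometries. Algorithm L lists them.

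It remains to choose one entry from each list so that the choices extend to one isometry of $\mathbb R^d$. For arbitrary lists, this would include clique detection. Here, however, the quotient of two entries of a list is an approximate symmetry, and so is any short product of such quotients. Algorithms S and G find a compatible choice among these products. Their length is bounded by a constant, so only a constant factor is lost.

**Theorem 6.** For every $d$ there are a constant $C_d$ and an algorithm that takes $O(n\log^8n)$ time and, with probability at least $2/3$, finds an isometry $g$ with $|gA\triangle B|\le C_d\cdot\mathrm{OPT}$.

## 9 Stable Framing: Algorithm F

When a site has many partners, symmetry forces us to extend by all of them. To control the number of frames, we first process frames of similar weight in separate groups, and then merge the groups gradually. Put $L=\lceil2^d\log_2n\rceil+2$ and $b=\lceil L^{1/d}\rceil$.

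**Algorithm F** (*Attach frames to points*). Start with the points of $A$ as $0$-frames of weight $1$. Perform F1–F5 for $j=0,\dots,d-1$, and finally output all $d$-frames. Each execution of F1, F2, or F3 uses a fresh random offset. The same offsets, and the same $L$ and $b$, are used for $B$.

- **F1.** [Form groups.] A $j$-frame whose own weight has class $-i$ goes into group $i$.
- **F2.** [Parallel rule.] Compute partners within each group under the parallel rule. Remove every frame whose site has partners, and divide its weight equally among its extensions by these partners. Keep the extensions for round $j+1$, adding the weights of equal frames.
- **F3.** [Direction rule.] Do the same with the remaining frames and the direction rule.
- **F4.** [Merge.] Unless F4 has already merged $d$ times in this round, move the frames of each group $i$ to group $\lfloor i/b\rfloor$ and return to F2.
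- **F5.** [Output.] Output the remaining $j$-frames.

**Lemma 7.** Algorithm F takes $O(n\log^3n)$ time. Its output $\varphi_A$ has $O(n\log n)$ frames, with at most $q_0$ different flats. There is a constant $c\ge1$ such that, for every isometry $g$,
$$|gA\triangle B|\le\|g\varphi_A-\varphi_B\|\qquad\text{and}\qquad\mathbb E\,\|g\varphi_A-\varphi_B\|\le c\,|gA\triangle B|.$$

*Proof.* The frames rooted at a point of $A$ always have total weight $1$, and there are no other roots. This gives the first inequality.

*Flats.* Let $N_j$ be the number of $j$-frames at the start of round $j$. A site has fewer than $N_j$ partners. Hence $N_j\le n^{2^j}$, and all frame weights lie in $[n^{-2^d},1]$. The group numbers in F1 therefore lie in $[0,L)$, and after $d$ merges there is one group. By Lemma 3, F5 outputs frames on at most $q_1$ flats. All $d$-frames have the same flat.

*Size.* Before the first merge, the frame weights in a group lie in an interval $[\omega,2\omega)$. A site $x$ then has at most $w(x)/\omega$ frames. By Lemma 1.2, F2 and F3 each create at most $8\tau$ extensions per frame of the group, on average. After a merge, a group has at most $q_1b$ flats by Lemma 3, so a frame gets at most $q_1b$ extensions. Thus $N_{j+1}=O(bN_j)$, and the total is $O(nb^d)=O(n\log n)$. Every step needs sorting and nearest-neighbor computations for $O(\log n)$ classes, which gives the time bound.

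*Stability.* All steps commute with isometries, so $g\varphi_A=\varphi_{gA}$. Compare the runs on $gA$ and on $B$. Define the distance of two states as the sum of the $\ell_1$-distances between corresponding groups, between the extensions, and between the outputs. Initially it is $|gA\triangle B|$.

By Lemma 1.3, applied to frame weights, F1 multiplies the distance by at most $5$ in expectation. F4 and F5 do not increase it.

In F2 and F3, the weight of a frame is distributed in a way that depends only on the frame and on its partner set. For corresponding groups $\varphi,\varphi'$, the distance thus grows by at most $2\sum\min(\varphi(F),\varphi'(F))$, summed over the common frames whose partner sets differ. For the frames of one site $x$, the minima add up to at most $\min(w(x),w'(x))$. Moreover, $\|w-w'\|\le\|\varphi-\varphi'\|$. By Lemma 1.4, the expected factor is at most $5+8\tau$.

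There are constantly many steps, and their offsets are independent. ∎

## 10 Listing the Isometries of One Flat: Algorithm L

Let $\varphi$ and $\psi$ be patterns on flats $V$ and $W$ of equal dimension, each with at most $N=O(n\log n)$ frames. Put $m=\|\varphi\|$ and $\ell=\lceil\log_2N\rceil+2$. For an isometry $h\colon V\to W$, let $\Delta(h)=\|h\varphi-\psi\|$. An *$r$-list* is a set of isometries that contains all $h$ with $\Delta(h)\le r$ and no $h$ with $\Delta(h)>2r$.

The *displacement* of an isometry $\sigma$ of $V$ is $\|\sigma\varphi-\varphi\|$. It is subadditive and unchanged under inversion. For two entries $h_0,h$ of an $r$-list, $h_0^{-1}h$ has displacement at most $4r$.

**Algorithm L** (*Compute a $\kappa$-list*). We are given $\kappa\le m/2$ with $m/\kappa=O(n)$.

- **L1.** [Candidates.] Draw $O(\log n)$ frames of $\varphi$, with probability proportional to weight. List all isometries that map one of them to a frame of $\psi$. Set $r:=\max(\kappa,m/(16\ell))$.
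- **L2.** [Filter.] Estimate $\Delta(h)$ for each entry, with error less than $r/2$. Keep the entries whose estimate is at most $3r/2$. Stop if $r=\kappa$ or the list is empty.
- **L3.** [Find short words.] Fix an entry $h_0$ and set $E:=\{1\}$. While some entry $h$ has $\sigma:=h_0^{-1}h\notin E$, set $E:=\{1,\sigma^{-1}\}E\{1,\sigma\}$. Store each element of $E$ with a word in the chosen $\sigma^{\pm1}$.
- **L4.** [Refine.] Set $r:=\max(\kappa,r/2)$ and return to L2.

**Lemma 8.** Algorithm L can be implemented in $O(N\log^6n)$ time so that it returns a $\kappa$-list with inverse-polynomial failure probability.

*Proof.* An isometry with $\Delta(h)\le m/2$ is found by each draw in L1 with probability at least $1/2$. By Lemma 2, all of them are found with high probability.

In the first execution of L2, we use the identity
$$\Delta(h)=m+\|\psi\|-2m\,\mathbb E_F\min\{1,\psi(hF)/\varphi(F)\},$$
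where $F$ is drawn as in L1. By Hoeffding's inequality, $O(\ell^2\log n)$ samples suffice.

On entry to L3, we have an $r$-list with $r\le m/(16\ell)$. After $\sigma_1,\dots,\sigma_t$ have been chosen, $E=Q^{-1}Q$ with $Q=\{1,\sigma_1\}\cdots\{1,\sigma_t\}$. Each step doubles $|Q|$, because $\sigma\notin Q^{-1}Q$ means $Q\sigma\cap Q=\emptyset$. As long as $t\le\ell$, all elements of $E$ have displacement at most $8r\ell\le m/2$. Lemma 2 gives $2^t\le|E|\le2N<2^\ell$. So L3 ends after fewer than $\ell$ steps and takes $O(N\log^2n)$ time.

Every entry now has the form $h=h_0\eta_1\cdots\eta_k$, with $k\le2\ell$ letters $\eta_i$ from $\sigma_1^{\pm1},\dots,\sigma_t^{\pm1}$. Therefore
$$h\varphi-\psi=(h_0\varphi-\psi)+\sum_{i=1}^k h_0\eta_1\cdots\eta_{i-1}(\eta_i\varphi-\varphi).\tag{2}$$
We tabulate $h_0\varphi-\psi$ and the at most $2\ell$ functions $\eta\varphi-\varphi$, with prefix sums of their absolute values.

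Let $\mu$ be the sum of the absolute values of the $k+1$ terms in (2). Its norm is known and is at most $2r+8r\ell$. If $\mu=0$, then $\Delta(h)=0$. Otherwise, the tables allow us to draw a frame $F$ with probability proportional to $\mu(F)$, and to evaluate $\mu(F)$, in $O(\log^2n)$ time. The ratio $|h\varphi-\psi|(F)/\mu(F)$ lies in $[0,1]$ and has mean $\Delta(h)/\|\mu\|$. Again, $O(\ell^2\log n)$ samples give the accuracy required in the next execution of L2.

There are $O(\log n)$ iterations, each taking $O(N\log^5n)$ time. ∎

## 11 Searching among Short Products: Algorithm S

Let $\Gamma$ be a group of isometries of $\mathbb R^e$. Suppose that it also acts on $\mathbb R^D$ by isometries, and that this action can be evaluated in constant time. A subset of $\Gamma$ is *symmetric* if it contains $1$ and is closed under inversion.

We are given a symmetric set $R$, a constant $t$, and points $x,y\in\mathbb R^D$. A *solution* is an element $\gamma$ of the product set $R^t$ with $\gamma x=y$.

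**Lemma 9.** For all $e,D,q,t$ there are constants $\Lambda$ and $N_*$ with the following property. Let $N\ge N_*$, $|R|\le N$, and $|R^\Lambda|\le N^q$. If a solution exists, then in $O(N\log N)$ time we can find an element $a\in R^\Lambda$ and a symmetric set $S\subseteq R^\Lambda$ of size at most $N$, such that

1. $ax=y$;
2. every element of $S$ fixes $x$;
3. every solution lies in $aS^\Lambda$.

Let $z\in\mathbb R^{e(e+1)}$ be an affine basis of $\mathbb R^e$. The group acts on such tuples by isometries, and only the identity fixes $z$. Put
$$D'=\max(1,D,e(e+1)),\qquad K=\lceil N^{1/(7D')}\rceil,\qquad J=7D'q+1.$$
Clustering at $x$ or at $z$ then gives $O(N^{3/7})$ representatives, and $K^J>N^q$.

**Algorithm S** (*Move $x$ to $y$*).

- **S1.** [Initialize.] Set $a:=1$, $S:=R$, $s:=t$.
- **S2.** [Compress.] Set $S_1:=S$. For $i=1,2,\dots$, cluster $S_i$ at $z$ and let $S_{i+1}$ be the set of residues, until the radius is $0$. Replace $S$ by the symmetric closure of all representatives, and $s$ by $Js$.
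- **S3.** [Explore the orbit.] Set $Y_0:=\{1\}$. For $i=1,\dots,s$, cluster $SY_{i-1}$ at $x$ and let $Y_i$ be the set of representatives. Let $\rho$ be the largest of the $s$ radii.
- **S4.** [Approach the target.] Let $Y=\{\eta\in Y_s:|a\eta x-y|\le s\rho\}$. Fail if $Y$ is empty. Otherwise pick $\eta_0\in Y$, and set $a:=a\eta_0$ and $s:=s+1$. Replace $S$ by the symmetric closure of $\eta_0^{-1}Y$ together with all residues from S3.
- **S5.** [Finished?] If $\rho=0$, return $a$ and $S$. Otherwise return to S2.

*Proof of Lemma 9.* Imagine that the loop in S2 and the main loop are each cut off after $J$ iterations. Then $s$ stays bounded. Every element that is constructed is a word of bounded length in $R$. Likewise, each set $S$, $S_i$, or $Y_i$ consists of words of bounded length in any earlier value of $S$. These bounds depend only on $J$ and $t$, and not on $K$. Choose $\Lambda$ larger than all values of $s$, and larger than $J$ times all word lengths in $R$. We show that neither cutoff is needed.

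*The loop in S2.* Suppose that it has $J$ positive radii $\rho_1,\dots,\rho_J$. Lemma 4 gives sets $T_i\subseteq S_i$ of $K$ elements that map $z$ to points at least $K\rho_i$ apart. An element of $T_{i+1}\cdots T_J$ is a word of length at most $J2^J$ in $S_{i+1}^{\pm1}$, so it moves $z$ by at most $J2^J\rho_i$. For large $N_*$, Lemma 5 applies and gives $|R^\Lambda|\ge K^J>N^q$, a contradiction.

*The main loop.* Suppose that it has $J$ positive values $\rho_1,\dots,\rho_J$ of $\rho$. Take $T_i$ from the clustering that attains $\rho_i$. After S4 in iteration $i$, every element of $S$ moves $x$ by at most $2s\rho_i$. The elements of $T_{i+1}\cdots T_J$ are words of bounded length in this set. For large $N_*$, Lemma 5 gives the same contradiction.

*Correctness.* We show that every solution always lies in $aS^s$. In S2, each element of $S_i$ is the product of its representative and its residue, and the last residues are trivial. So each old generator is a product of at most $J$ new ones.

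Now consider a solution $\gamma=a\sigma_s\cdots\sigma_1$ on entry to S3. Put $y_0=1$. Let $y_i\in Y_i$ and $r_i$ be the representative and the residue of $\sigma_iy_{i-1}$. Then
$$\gamma=a\,y_s\,r_s\cdots r_1.$$
The residues together move $x$ by at most $s\rho$, so $y_s\in Y$. Writing $ay_s=(a\eta_0)(\eta_0^{-1}y_s)$ shows that S4 keeps the invariant. When $\rho=0$, the new $a$ maps $x$ to $y$, and the new $S$ fixes $x$.

*Time.* The first compression takes $O(N\log N)$ time. All later sets have size $O(N^{6/7})$. ∎

## 12 Gluing the Flats: Algorithm G

### 12.1 Placements

A *placement* is a tuple $v=(v_1,\dots,v_q)$ of isometric embeddings $v_j\colon\mathbb R^{d_j}\to\mathbb R^d$, written as $v_j(\xi)=p_j+P_j\xi$. Two placements are *congruent*, $v\cong v'$, if one isometry $g$ satisfies $gv_j=v'_j$ for all $j$. The group $\Gamma=\prod_j\operatorname{Isom}(\mathbb R^{d_j})$ acts by $\gamma v=(v_j\gamma_j^{-1})_j$, and this action respects congruence.

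Let $e=\sum_jd_j$, and let $P=(P_1\cdots P_q)$ be the combined $d\times e$ matrix. We use three congruence invariants:

- the matrix $M(v)=P^TP$;
- the tuple $\zeta(v)$ of the vectors $\zeta_j(v)=P^T(p_j-p_1)$;
- the Gram matrix of the components of the vectors $p_j-p_1$ orthogonal to the column space of $P$.

Together they determine all inner products among the columns of $P$ and the vectors $p_j-p_1$. Hence they determine $v$ up to congruence.

Write $\gamma\in\Gamma$ as $\xi\mapsto U\xi+f$ on $\mathbb R^e$, where $U$ is orthogonal and block diagonal. Let $f^{(j)}$ be $f$ with all blocks except the $j$-th set to zero. Then $\gamma$ replaces $P$ by $PU^T$ and $p_j$ by $p_j-PU^Tf^{(j)}$. The third invariant does not change, and
$$M(\gamma v)=UM(v)U^T,\qquad \zeta_j(\gamma v)=U\zeta_j(v)-M(\gamma v)\,(f^{(j)}-f^{(1)}).\tag{3}$$
The first formula defines an isometric action of $\Gamma$ on $\mathbb R^{e\times e}$. In the stabilizer of $M(v)$, the matrix $U$ commutes with $M(v)$. The second formula therefore defines an isometric action of this stabilizer on $(\mathbb R^e)^q$.

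### 12.2 The Algorithm

Let $\Lambda_1$ be the constant of Lemma 9 for the first action and $t=q$. Let $\Lambda_2$ be the constant for the second action and $t=\Lambda_1$. From now on, $\Lambda$ denotes the maximum of $\Lambda_1+\Lambda_1\Lambda_2$ over all $q\le q_0$ and $e\le dq_0$.

**Algorithm G** (*Find an isometry of small cost*). Compute $\varphi_A$ and $\varphi_B$. Put $\kappa_0=1/(24\Lambda q_0)$. For each $\kappa=\kappa_0,2\kappa_0,4\kappa_0,\dots$ up to $8cn$, perform G1–G6. Abandon any branch that fails or exceeds its time bound. Return the best isometry found.

- **G1.** [Match the heavy flats.] Let $V_1,\dots,V_q$ be the flats whose frames have total weight at least $8\Lambda\kappa$ in $\varphi_A$. If $q=0$, try the identity. Otherwise, branch over all choices of distinct flats $W_1,\dots,W_q$ of $\varphi_B$ with $\dim W_j=\dim V_j$. Let $\varphi_j$ and $\psi_j$ be the parts of the two patterns on $V_j$ and $W_j$.
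- **G2.** [List.] Compute a $\kappa$-list $H_j$ for each pair $\varphi_j,\psi_j$, and pick $h_j\in H_j$.
- **G3.** [Form generators.] Choose a placement $v$ with images $V_j$, and put $v'_j=h_jv_j$. For each $j$ and $h\in H_j$, regard $v_j^{-1}h_j^{-1}hv_j$ as an element of the $j$-th factor of $\Gamma$. Let $R$ be the symmetric closure of these elements.
- **G4.** [Match the directions.] Apply Algorithm S to $R$, with $t=q$, to move $M(v)$ to $M(v')$. Call the output $a,S$.
- **G5.** [Match the positions.] Apply Algorithm S to $S$, with $t=\Lambda_1$, to move $\zeta(v)$ to $\zeta(a^{-1}v')$. Call the output $a',S'$.
- **G6.** [Evaluate.] Put $\gamma=aa'$. If $\gamma v\cong v'$, compute an isometry $g$ that realizes this congruence, and evaluate its cost.

*Proof of Theorem 6.* Let $g^*$ be optimal, and suppose that
$$\|g^*\varphi_A-\varphi_B\|\le\kappa.\tag{4}$$
Each $g^*V_j$ is a flat of $\varphi_B$, since $\|\varphi_j\|>\kappa$. Consider the branch with $W_j=g^*V_j$, and assume that its lists are correct. Then $H_j$ contains the restriction of $g^*$ to $V_j$. So the element $\gamma^*$ with components $v_j^{-1}h_j^{-1}g^*v_j$ lies in $R^q$ and satisfies $\gamma^*v\cong v'$.

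Let $N=O(n\log n)$ bound the number of frames. The $j$-th component of an element of $R^\Lambda$, viewed as an isometry of $V_j$, has displacement at most $4\Lambda\kappa\le\|\varphi_j\|/2$. By Lemma 2, $|R^\Lambda|\le(2N)^q$ and $|R|\le5q_0N$. Thus the size hypotheses of Lemma 9 hold in both calls, after $N$ is enlarged by a constant factor.

In G4, $\gamma^*$ is a solution. Hence $a^{-1}\gamma^*$ lies in $S^{\Lambda_1}$ and is a solution in G5. The placements $a'v$ and $a^{-1}v'$ then agree in the first two invariants. They agree in the third because $\Gamma$ preserves it and $\gamma^*v\cong v'$. So G6 finds an isometry $g$. Its restriction to $V_j$ is $h_jv_j\gamma_jv_j^{-1}$ with $\gamma\in R^\Lambda$, and therefore
$$\|g\varphi_j-\psi_j\|\le(2+4\Lambda)\kappa.$$
The rest of $\varphi_A$ has weight at most $8\Lambda q_0\kappa$. By (4), the rest of $\varphi_B$ weighs at most $\kappa$ more. Lemma 7 now gives, also when $q=0$,
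$$|gA\triangle B|\le\|g\varphi_A-\varphi_B\|\le23\Lambda q_0\kappa.$$

If $\mathrm{OPT}=0$, then (4) holds for $\kappa_0$, so the cost is less than $1$ and hence zero. Otherwise, Lemma 7 and Markov's inequality show that, with probability at least $3/4$, (4) holds for a tested value $\kappa\le8c\cdot\mathrm{OPT}$. The failure probability of the lists can be made smaller than $1/12$. This proves the theorem with $C_d=184\,c\Lambda q_0$.

There are $O(\log n)$ branches. Each takes $O(n\log^7n)$ time by Lemmas 8 and 9. ∎

**Direct Congruences.** The theorem also holds if only orientation-preserving isometries are allowed. If the heavy flats lie in a common hyperplane, a reflection in it corrects the orientation of $g$. Otherwise, each $\sigma\in S'$ satisfies $\sigma v\cong v$ by a unique isometry, and the determinants of these isometries are multiplicative. Since $\gamma^*\in\gamma S'^{\Lambda_2}$, some $\gamma\sigma$ with $\sigma\in S'$ yields the correct orientation. We try them all, with $\Lambda$ doubled.

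## 13 Largest Common Point Sets: Algorithm P

Theorem 6 gives no information when a large fraction of the points are outliers. For that situation, we generate a larger family of frames. It contains most of the frames that the extension rules would produce from the unknown common subset.

**Algorithm P** (*Extend frames for an unknown subset*). We are given a set $S$ of at most $N$ $j$-frames and an integer $K\ge2$. For each of the two rules and each $i\ge0$, let $Y_i$ be the set of sites with at least $2^i$ frames of $S$. Repeat the following steps $K^3$ times.

- **P1.** [Sample.] Keep each site of $Y_i$ independently with probability $1/K$.
- **P2.** [Extend.] For each sampled site with at most $K2^i$ frames, output the extensions of its frames by all its nearest neighbors in the sample that are within range.

Since $\sum_i2^i|Y_i|\le2N$, the output has at most $4\tau K^4N$ frames. The time is $O(K^4N\log(KN))$.

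**Lemma 10.** Let $I\subseteq S$. Define partners for $I$ under either rule, with unit frame weights and offset $1$. Select one partner for each site that has any, and extend its frames by this partner. In expectation, Algorithm P misses $O(N/K)$ of these extensions.

*Proof.* Consider a site $x$ of class $i$ for $I$, with selected partner $y\in X_i\subseteq Y_i$. There are three cases.

First, $x$ may have more than $K2^i$ frames of $S$. Then less than a $2/K$ fraction of them belongs to $I$. This affects at most $2N/K$ frames.

Second, at least $K$ sites of $Y_i\setminus\{x\}$ may be strictly closer to $x$ than $y$ is. Any such site $y'$ is a nearest neighbor of $x$ in $X_i\cup\{y'\}$, so it plays this role for at most $\tau$ sites $x$. This affects at most $\sum_i2^{i+1}\tau|Y_i|/K\le4\tau N/K$ frames.

In the remaining case, each sample finds the pair $x,y$ with probability at least $K^{-2}(1-1/K)^{K-1}\ge1/(\mathrm eK^2)$. All samples miss it with probability at most $\exp(-K/\mathrm e)\le1/K$. ∎

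**Theorem 11.** Each of the following can be done with probability at least $2/3$.

1. Given $\alpha$ with $\mathrm{LCP}\ge\alpha n$, find an isometry of overlap at least $\mathrm{LCP}/(2q_0)$ in $\alpha^{-O(1)}n\log^2n$ time.
2. For $d\le4$ and $0<\varepsilon<1$, find an isometry of overlap at least $\mathrm{LCP}-\varepsilon n$ in $\varepsilon^{-O(1)}n\log^2n$ time.

*Proof.* Let $\delta$ be a small constant multiple of $\alpha$ or $\varepsilon$, respectively. Start from $S_0=A$, $S_0'=B$, and $N_0=n$. Obtain $S_{j+1}$ and $S'_{j+1}$ by Algorithm P with $K_j=\lceil N_j/(\delta n)\rceil$, and put $N_{j+1}=4\tau K_j^4N_j$. Then $N_d=\delta^{-O(1)}n$.

Fix an optimal $g^*$, and call a frame $F\in S_j$ *common* if $g^*F\in S'_j$. For the analysis, let $I_0=A\cap(g^*)^{-1}B$. Given a set $I_j$ of common frames with distinct roots, apply the two rules as in Lemma 3, extending each removed frame by one selected partner. Let $I_{j+1}$ consist of the extensions that are common.

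By Lemma 10, applied on both sides, and Markov's inequality, only $O(\delta n)$ roots are lost in total, with probability at least $0.9$. The frames left behind, together with $I_d$, have at most $q_0$ flats. Ignore the flats with fewer than $\delta n$ of these frames. The other flats $V_1,\dots,V_q$ contain all but $O(\delta n)$ points of $I_0$, and each is the flat of at least $\delta n$ common frames.

The algorithm draws $\delta^{-O(1)}$ frames from $\bigcup_jS_j$. With probability at least $0.9$, it draws a common frame of every $V_j$. Pairing the drawn frames with all congruent frames of $\bigcup_jS'_j$ gives $\delta^{-O(1)}n$ *candidate* isometries between flats. They include the restriction of $g^*$ to each $V_j$. An overlap can be estimated within $\delta n$, with high probability, by looking up the images of $O(\delta^{-2}\log(n/\delta))$ random points of $A$.

1. Extend every candidate arbitrarily to $\mathbb R^d$, and return the one with the best estimate. Some $V_j$ contains at least $(\mathrm{LCP}-O(\delta n))/q_0$ points of $I_0$, which proves the claim.

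2. It suffices to do as well as $g^*$ on $\bigcup_jV_j$. Only $\delta^{-O(1)}$ flats have $\delta n$ or more frames, so we can try all choices for the $V_j$ and their images $W_j$. Let $V_1$ have the largest dimension, and try all candidates for the restriction of $g^*$ to $V_1$. This determines $g^*$ on the orthogonal projection $U_j$ of $V_1$ to each $V_j$.

- *$\dim V_1\ge d-1$.* There are at most two possibilities for $g^*$.
- *$\dim V_1\le1$.* If all lines among the $V_j$ are parallel, then $U_j=V_j$ for all $j$. Otherwise, each line has a unique point closest to some chosen non-parallel line, and the image of this point is known. That leaves two possibilities per line. We extend every consistent combination to an isometry.
- *$d=4$ and $\dim V_1=2$.* If some $U_j\not\subseteq V_1$, we know $g^*$ on a hyperplane and proceed as in the first case. Otherwise $V_j=U_j+Z_j$, with a linear space $Z_j$ orthogonal to $V_1$. If some $Z_j$ has dimension $1$, a point outside $V_1$ has only two possible images, and we are again in the first case.

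In the remaining situation, every $V_j$ lies in $V_1$ or is a plane completely orthogonal to $V_1$. If there is no plane of the latter kind, any extension from $V_1$ will do. Otherwise, choose coordinates on the two sides with $V_1=W_1=\mathbb R^2\times\{0\}$. The orthogonal planes have the form $\{p\}\times\mathbb R^2$, and $g^*$ is a product of two planar isometries.

Keep the candidates for the first factor that map all these points $p$ correctly. Keep the candidates for the second factor, taken from one orthogonal plane, that fix $0$. The number of matched points in $V_1$ now depends only on the first factor. The number of matched points in the orthogonal planes, outside $V_1$, depends only on the second. We optimize the two estimates separately. ∎

## 14 A Lower Bound

We assume the Gap Exponential Time Hypothesis [Din, MR] for randomized algorithms in our machine model. Through the linear-size reductions of [PY], it gives constants $\varepsilon_0,\beta>0$ for which the following task cannot be solved in $O(2^{\beta\nu})$ time. Given a graph with $\nu$ vertices and $m$ edges, and a number $k\le m$, decide whether some bipartition leaves at most $k$ edges uncut, or every bipartition leaves at least $k+\varepsilon_0m$ edges uncut.

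**Theorem 12.** Under this hypothesis, there are absolute constants $\varepsilon_1,c_1>0$ such that, for all large $d$, an isometry of cost at most $(1+\varepsilon_1)\mathrm{OPT}$ cannot be found in $O(n^{c_1d})$ time. The same holds for overlap at least $\mathrm{LCP}-\varepsilon n$, with some $\varepsilon=\varepsilon(d)>0$.

*Proof.* We work in $\mathbb C^s\subseteq\mathbb R^d$, where $s=\lfloor d/2\rfloor$, with unit vectors $\mathbf e_i$. Split the vertices into $s$ blocks of size at most $r=\lceil\nu/s\rceil$. Fix a power of two $Q\ge8/\varepsilon_0$. Put $M=Q^r$ and $\omega^t=\exp(2\pi\mathrm it/M)$.

An element $\theta\in\mathbb Z_M^s$ acts by multiplying coordinate $i$ by $\omega^{\theta_i}$. For the vertex $v$ in position $l\in\{0,\dots,r-1\}$ of block $i$, put $\xi_v(\theta)=Q^l\theta_i/M\in\mathbb R/\mathbb Z$.

*Edges.* For the $t$-th edge $uv$, take two distinct blocks $i,j$ that together contain $u$ and $v$. Consider the $M^2$ points $t\omega^{\theta_i}\mathbf e_i+t\omega^{\theta_j}\mathbf e_j$. Put such a point into $A$ if $\xi_u-\xi_v\in[0,\frac12)$, and into $B$ otherwise. The homomorphism $\xi_u-\xi_v$ is equidistributed on a subgroup that contains $\frac12$. Hence these points give $\theta$ the cost
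$$M^2\sum_{uv}2\operatorname{dist}\bigl(\xi_u(\theta)-\xi_v(\theta),\tfrac12\bigr).\tag{5}$$
Each summand is the probability that a random diameter of the circle $\mathbb R/\mathbb Z$ leaves $\xi_u$ and $\xi_v$ on the same side. So (5) is at least $M^2k^*$, where $k^*$ is the minimum number of uncut edges.

Conversely, take an optimal bipartition, and choose the base-$Q$ digits of each $\theta_i$ as $0$ or $Q/2$ accordingly. Each $\xi_v$ then exceeds $0$ or $\frac12$ by at most $1/Q$, and (5) is at most $M^2(k^*+2m/Q)$.

*Anchors.* To exclude other isometries, we add one set $\Omega$ to both $A$ and $B$. For each $i$, it contains the two families $\{t\omega^l\mathbf e_i\}$ and $\{t\omega^{l+1/4}\mathbf e_i\}$. Here $l\in\mathbb Z_M$, and $t$ runs through $H=(8m+s)M$ positive radii, with disjoint sets of radii for different families. Each family lies on $M/2$ lines with $2H$ points each, so there are $sM$ lines in total. The set $\Omega$ is invariant under $\mathbb Z_M^s$.

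The identity has cost $mM^2$. An optimal $g$ therefore maps all but at most $2mM^2$ points of $\Omega$ into $\Omega$. A line of $\Omega$ that is not mapped to a line of $\Omega$ loses at least $2H-sM\ge H$ points. There are at most $M/4$ such lines, so at least two lines of each family are mapped to lines of $\Omega$.

It follows that $g$ fixes the origin. Since it then preserves radii, these lines stay in their families. So $g$ preserves each coordinate plane and acts on it as $z\mapsto\omega^lz$ or $z\mapsto\omega^l\bar z$. The second family excludes the reflection. Thus $g$ acts on $\mathbb C^s$ as an element of $\mathbb Z_M^s$.

*The gap.* In the two cases of the hypothesis, $\mathrm{OPT}\le M^2(k+\varepsilon_0m/4)$ or $\mathrm{OPT}\ge M^2(k+\varepsilon_0m)$. A factor of $1+\varepsilon_0/4$ distinguishes them. So does an additive error $\varepsilon(d)n$ in the overlap, because $n=O(mM^2)$. Finally, $n^{c_1d}\le\nu^{O(1)}Q^{6c_1\nu}$, which is $O(2^{\beta\nu})$ for $c_1<\beta/(6\log_2Q)$. For large $d$, building the sets and evaluating a cost also fit within this time. ∎

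## 15 Concluding Remarks

### 15.1 Practical Implementability

The modules need only nearest neighbors, sorting, sampling, and linear algebra of constant size. However, the factor $C_d$ and the exponents of $1/\alpha$ and $1/\varepsilon$ are very large, and we have not optimized the logarithms. The results concern missing and spurious points. They do not cover perturbed coordinates, so they do not answer the question about error tolerances in [KR].

### 15.2 Open Questions

Can $C_d$ be replaced by an absolute constant? Theorem 12 excludes only factors close to $1$. Can Theorem 6 be derandomized? What is the largest dimension in which the approximation scheme of Theorem 11 is possible?
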